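\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bK}{\mathsf{K}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{Dimers, Harnack curves, and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Summary of results}

In this paper we give a short proof of the theorem of Kenyon and
Okounkov \cite{KO} that parametrizes Harnack curves by dimer weights.
Positive edge weights on the hexagonal lattice, periodic with a
$d\times d$ fundamental domain, determine a real plane curve of degree
$d$, the \emph{spectral curve}. They also determine an ordering of its
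points on the coordinate lines and, once a vertex is marked, a divisor.
The theorem says that the curve is a \emph{Harnack curve}, that the
divisor has one point on each compact oval, and that, with the signs of
the coordinates normalized, all such data come from exactly one gauge
class of weights. These statements are Theorems \ref{t1}--\ref{t4}
below. The curve may have isolated nodes and may be tangent to the
coordinate lines to any order.

The Harnack property was discovered in \cite{KOS}, where it is proved
using total positivity and amoebas. In \cite{KO}, injectivity of the
correspondence comes from the theory of determinantal representations.
Surjectivity comes from properness and from the topology of the space
of Harnack curves, which in turn requires a classification in genus
zero, period matrices, and a maximum principle for the Monge-Amp\`ere
equation. Fock \cite{Fo} later wrote down an inverse map in theta
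functions. Boutillier, Cimasoni, and de Tili\`ere \cite{BCT} analyzed
theta functions and prime forms on $M$-curves and showed that this map
produces positive weights; see also \cite{BBS}. The work closest to
ours is that of George, Goncharov, and Kenyon \cite{GGK}. They obtain a
birational inverse by recovering one column of the adjugate of the
Kasteleyn matrix from linear equations, which they study through the
cohomology of line bundles on a toric stack. These later papers allow
general Newton polygons. We keep to the setting of \cite{KO}.

Our proof consists of two counts. The first is a count of zeros. A real
form that vanishes on a compact oval vanishes there at least twice,
and this remains true when the oval has shrunk to a node. For the
cofactors of the Kasteleyn matrix, these zeros and the zeros on the
coordinate lines already exhaust the B\'ezout number. So the cofactors
are determined by the spectral data, and their signs along the outer
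oval are known. The weights are the coefficients of the three-term
relations among them. A reader who only wants to see that Harnack
curves are spectral curves needs just Lemmas \ref{l1} and \ref{l3} and
Section \ref{ssurj}.

The second is a count of angles. It shows that the ratio of the values
of an eigenfunction at neighboring vertices is real only at real
points of the spectral curve. Both the Harnack property and the
position of the divisor follow from this.

We use no result about dimers or Harnack curves, only the textbook
facts listed in Section \ref{sfacts}. In particular, we need no
amoebas, Jacobians, theta functions, or sheaves. The weights and the
curve are never deformed or assumed generic. The results of \cite{KO}
on the moduli space of Harnack curves and on isoradial dimers are
neither used nor reproved.

\subsection{Acknowledgments}

Several ingredients are borrowed. Lemma \ref{l1} is a version, valid
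for all weights, of the boundary computations in \cite{KO}. Counting
two zeros per oval goes back to Harnack, and is applied in \cite{KO} to
forms of degree $d-3$. Indexing vertices by divisors at infinity is the
discrete Abel map of \cite{Fo}, in the tradition of Krichever's
Baker-Akhiezer functions. The role of cyclic order in positivity is
explained in \cite{BCT}. Building a matrix from its cofactors, as is
done here and in \cite{GGK}, is an idea of Dixon, which Plaumann and
Vinzant \cite{PV} used to avoid theta functions for hyperbolic curves.

The triangular lattice form of the Kasteleyn equation is that of
\cite{DN}. The angle count is modeled on the proof of Tutte's theorem
in \cite{GGT}, and its conclusion is related to the tilings of
\cite{KS}. It is known that the arguments of the coordinates map half
of a Harnack curve to its Newton polygon, see \cite{KO2,La}. Here this
map is used in the other direction, to prove that a curve is Harnack.

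\section{Background}

\subsection{Kasteleyn matrix and its cofactors}

\subsubsection{}

Fix $d\ge2$ and set $g=\binom{d-1}{2}$. (For $d=1$ the spectral curve
is the line whose coefficients are the three weights, and there is
nothing to prove.) Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$,
indexed modulo $3$, and write $|m|=m_1+m_2+m_3$.

The hexagonal lattice has white vertices $u\in\Z^3$ with $|u|=-3$ and
black vertices $b\in\Z^3$ with $|b|=-2$. The vertex $u$ is joined to
$u+e_s$ by an edge of weight $a_s(u)>0$. The weights are invariant
under the \emph{periods} $d(e_s-e_t)$. Reduction modulo $d$ identifies
the vertices of the quotient graph with the sets
$$
W=\{u : |u|\equiv-3 \bmod d\},\qquad B=\{b : |b|\equiv-2 \bmod d\}
$$
inside $\{0,\dots,d-1\}^3$. Each has $d^2$ elements. A \emph{gauge
transformation} multiplies the weights of the edges at each vertex of
the quotient by a positive number depending on that vertex.

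Given $x=(x_1,x_2,x_3)$, we extend functions on $B$ by the rule
\begin{equation}\label{bloch}
\psi(b+de_s)=x_s\,\psi(b)
\end{equation}
and define the \emph{Kasteleyn matrix} $\bK=\bK(x)$ by
\begin{equation}\label{K}
(\bK\psi)(u)=\sum_{s=1}^3 a_s(u)\,\psi(u+e_s),\qquad u\in W.
\end{equation}
Thus the entry $a_s(u)$ carries a factor $x_s$ exactly when $u_s=d-1$.
The matrix used in \cite{KO} is $\bK(z,w,1)$.

\subsubsection{}

We mark the white vertex $v=(d-1,d-1,d-1)$. This is no restriction:
moving the fundamental domain only multiplies rows and columns of $\bK$
by monomials and cyclically shifts the labels of the boundary points
defined in Section \ref{sbdy}.

Let $P=\det\bK$, and let $Q_b$ be the cofactor of the entry $(v,b)$, so
that
\begin{equation}\label{KQ}
\bK Q=P\,\delta_v .
\end{equation}
The \emph{spectral curve} is $C=\{P=0\}$. The \emph{divisor} $(v)$
consists of the common zeros of the $Q_b$ outside the coordinate lines.
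It lies on $C$ by \eqref{KQ}.

All these polynomials are homogeneous. Indeed, $2g\equiv2\bmod d$, so
\begin{equation}\label{deg}
n(b)=\frac{|b|+2g}{d},\qquad n(u)=\frac{|u|+1+2g}{d}
\end{equation}
are integers, and the entry $(u,b)$ of $\bK$ has degree $n(u)-n(b)$.
Note that $n(v)=d$, while $n$ equals $d-2$ or $d-1$ at every other
vertex of $W\cup B$.

\subsection{Harnack curves}

\subsubsection{Ovals and standard divisors}

We use the topological definition of \cite{Mi,MR}, with intersections
counted with multiplicity as in \cite{KO}. A real curve
$C\subset\P^2$ of degree $d$ is a \emph{Harnack curve} if:
\begin{itemize}
\item its only singularities are isolated real nodes, that is, nodes
with two complex conjugate branches;
\item $C(\R)$ has $g+1$ components, of which $g$, the \emph{compact
ovals}, avoid the coordinate lines (a node counts as a compact oval);
\item the last component, the \emph{outer oval}, is a circle containing
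three disjoint arcs, the $s$th of which meets the line $x_s=0$ in $d$
points.
\end{itemize}
Such a curve is irreducible, because the irreducible component
containing the outer oval meets a line $d$ times.

The $3d$ points on the coordinate lines are the \emph{boundary points}.
An \emph{ordering} lists those on $x_s=0$, with multiplicity, as
$p_{s,0},\dots,p_{s,d-1}$. It need not follow their order along the
arc. A \emph{standard divisor} consists of one point on each compact
oval.

Pick a point $o$ of the outer oval in the gap between the third arc and
the first. We call $C$ \emph{normalized} if $o$ has homogeneous
coordinates with signs
\begin{equation}\label{signs}
\bigl(+,\,(-1)^d,\,+\bigr).
\end{equation}
Changing the signs of the coordinates turns a Harnack curve into four
curves, of which exactly one is normalized. Positive weights give only
normalized curves, and this choice of signs is implicit in \cite{KO}.

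\subsubsection{Classical facts}\label{sfacts}

Besides B\'ezout's theorem and the openness of nonconstant holomorphic
maps, we use two facts. Harnack's inequality says that a smooth
irreducible real projective curve of genus $h$ has at most $h+1$ real
components. The genus formula says that an irreducible plane curve of
degree $d$ has geometric genus $g-\sum\delta_q$, the sum being over its
singular points. Here $\delta_q\ge\max\bigl(1,\binom j2\bigr)$ for a
singular point with $j$ branches, and a point with two branches and
$\delta_q=1$ is a node.

\section{The direct spectral problem}

\subsection{Boundary points}\label{sbdy}

For $0\le i<d$ consider the linear form
$$
\ell_{s,i}=x_{s+1}\prod_{u_s=i}a_{s+1}(u)
-(-1)^d\,x_{s+2}\prod_{u_s=i}a_{s+2}(u),
$$
where the products are over $u\in W$.

\begin{Lemma}\label{l1}
On the line $x_s=0$ we have $P=\pm\prod_{i<d}\ell_{s,i}$, and the
restriction of $Q_b$ to this line is divisible by
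$\prod_{i<b_s}\ell_{s,i}$.
\end{Lemma}

\begin{proof}
Group the rows and columns of $\bK$ by their $s$th coordinate. For
$x_s=0$ the matrix is block upper triangular. The $i$th diagonal block
is the weighted adjacency matrix of a cycle of length $2d$. The two
perfect matchings of this cycle differ by a cyclic permutation of
length $d$, so the block has determinant $\pm\ell_{s,i}$. Deleting the
row $v$ and the column $b$ leaves intact the diagonal blocks with
$i<b_s$ and the zeros below them.
\end{proof}

It follows that $P$ is nonzero of degree $d$, that $Q_b$ is a form of
degree $n(b)$, and that $C$ avoids the three coordinate vertices. The
weights order the boundary points: $p_{s,i}$ is the zero of
$\ell_{s,i}$ on $x_s=0$. The function
$$
y_s=(-1)^d\,x_{s+2}/x_{s+1}
$$
is positive at each $p_{s,i}$.

\subsection{Angles of an eigenfunction}

The black vertices in the plane $|b|=-2$ form a triangular lattice. Its
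\emph{up triangles} are the triples $\{u+e_1,u+e_2,u+e_3\}$, and the
others are \emph{down triangles}. Until the end of Section \ref{stop},
edges are edges of this lattice, and edges and triangles are counted
modulo the periods. There are $d^2$ triangles of each kind, and every
edge lies in one triangle of each kind. An edge has \emph{type} $s$ if
it is parallel to $e_{s+2}-e_{s+1}$, and we orient it along this
vector. Then every triangle is an oriented cycle.

Let $x\in(\C^*)^3$, and let $\psi\ne0$ solve $\bK(x)\psi=0$. By
\eqref{bloch}, $\psi$ is a function on the triangular lattice whose
values on each up triangle satisfy a linear relation with positive
coefficients. For an edge $\ep$ from $b$ to $b'$ put
$r_\ep=-\psi(b')/\psi(b)$. When these ratios are defined,
\begin{equation}\label{prod}
\prod_{\ep\in\Lambda}r_\ep=y_s
\end{equation}
for every lattice line $\Lambda$ of type $s$, which consists of $d$
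edges.

\begin{Lemma}\label{l2}
Either all values of $\psi$ lie on one real line through $0$, in which
case $x$ is a real point of $\P^2$, or $\psi$ has no zeros and the
numbers $\im r_\ep$ are all positive or all negative.
\end{Lemma}

\begin{proof}
Let $\theta_\ep\in[0,\pi]$ be the angle between the values of $\psi$ at
the ends of $\ep$. Set $\theta_\ep=\pi/2$ if exactly one of them is
zero, and $\theta_\ep=2\pi/3$ if both are. These angles are periodic.
Their sum over any triangle is at most $2\pi$. Over an up triangle it
equals $2\pi$, because the values there are all zero, or are zero and
two oppositely directed numbers, or are nonzero and lie in no open
half-plane. The up and the down triangles have the same total, so
\begin{equation}\label{2pi}
\text{the sum of $\theta_\ep$ over every triangle is $2\pi$.}
\end{equation}
A triangle with exactly two zeros would have sum $5\pi/3$. So two
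adjacent zeros would spread over the whole lattice, and hence do not
occur.

Call an edge \emph{flat} if its two values are linearly dependent over
$\R$, and a triangle flat if all its edges are. An up triangle with a
flat edge is flat. Hence, if there are $N$ flat up triangles, there are
$3N$ flat edges, and
$$
\sum_{\ep\text{ flat}}(\pi-\theta_\ep)=N\pi .
$$
Every flat edge with $\theta_\ep<\pi$ lies in a flat down triangle.
Indeed, by \eqref{2pi}, if $\theta_\ep=0$ then the other two angles are
$\pi$, and if one end of $\ep$ is a zero then the edge opposite to that
end has angle $\pi$. So the displayed sum is also $\pi$ times the
number of flat down triangles. There are therefore $N$ of them, and
they contain all $3N$ flat edges. Thus both triangles adjacent to a
flat edge are flat, and either all edges are flat or none is.

If all are flat, the values lie on one real line, since adjacent
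triangles share a nonzero value. The multipliers $x_s/x_t$ are then
real. If none is flat, $\psi$ has no zeros and $0<\theta_\ep<\pi$. The
increments $\pm\theta_\ep$ of $\arg\psi$ around a triangle add up to a
multiple of $2\pi$, so by \eqref{2pi} they have the same sign. Adjacent
triangles share an edge, so this sign is the same everywhere.
\end{proof}

\subsection{Topology of the spectral curve}\label{stop}

\begin{Theorem}\label{t1}
The spectral curve of any positive weights is a normalized Harnack
curve of degree $d$.
\end{Theorem}

\begin{proof}
Let $C_0$ be a reduced irreducible component of $C$, and let $\Sigma$
be its normalization. We first show that $\Sigma$ is cut into two
halves by its real points.

Set $x_3=1$ and choose a nonzero solution of $\bK\psi=0$ in meromorphic
functions on $\Sigma$. Lemma \ref{l2} applies at all but finitely many
points. Using it at a nonreal point, we see that no $\psi(b)$ vanishes
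identically. So the $r_\ep$ are meromorphic functions, and outside a
finite set the sign ($+$, $-$, or $0$) of $\im r_\ep$ does not depend
on $\ep$. By \eqref{prod} some $r_\ep$ is nonconstant. Hence each sign
occurs infinitely often, and every $r_\ep$ is nonconstant.

Let $\Sigma^+$, $\Sigma^-$, $\Sigma^0$ be the preimages under $r_\ep$
of the upper half-plane, the lower half-plane, and $\R\cup\{\infty\}$.
As $r_\ep$ is open, $\Sigma^0$ has no isolated points and each of
$\Sigma^\pm$ is the interior of its closure. So the three sets do not
depend on $\ep$. By \eqref{prod} and continuity, the infinite set
$\Sigma^0$ lies over real points of $\P^2$. Therefore $C_0$ is a real
curve, and we may assume that $\psi$ was chosen over $\R$. Conjugation
then exchanges $\Sigma^+$ and $\Sigma^-$. It fixes the points of
$\Sigma^0$ over smooth points of $C_0$, hence all of $\Sigma^0$. Thus
$\Sigma^0=\Sigma(\R)$, and $\Sigma^+\cup\Sigma^0$ is a compact oriented
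surface with boundary $\Sigma^0$.

Next we map this surface to a triangle. On $\Sigma^+$ take
$\arg r_\ep\in(0,\pi)$. The three ratios around any triangle multiply
to $-1$, so their arguments add up to $\pi$. For a lattice line
$\Lambda$ of type $s$ put
$$
\sigma_s=\frac1\pi\sum_{\ep\in\Lambda}\arg r_\ep .
$$
Comparing the $d$ up and the $d$ down triangles between two neighboring
lines shows that $\sigma_s$ does not depend on $\Lambda$. Summing over
all up triangles gives $\sigma_1+\sigma_2+\sigma_3=d$. So $\sigma$ maps
$\Sigma^+$ to the triangle $\Delta$ with vertices $de_1,de_2,de_3$. By
\eqref{prod}, $\pi\sigma_s$ is a continuous branch of $\arg y_s$.

Let $p\in\Sigma$ lie over the line $x_1=0$, with intersection
multiplicity $m$. Since $y_2(p)=0$, some $r_\ep$ vanishes at $p$, so
$p$ is real. We claim that $\sigma_1\to0$ at $p$. The order of
$\psi(b)$ at $p$ is periodic along each line $b_1=i$, and grows by $m$
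under the period $d(e_1-e_3)$. So it has a minimum on the half-plane
$b_1\ge0$, and there is a last line $b_1=i$ on which this minimum is
attained. In the relations
$$
a_1(u)\psi(u+e_1)+a_2(u)\psi(u+e_2)+a_3(u)\psi(u+e_3)=0,\qquad u_1=i,
$$
the first term has order above the minimum. Hence, if one of the other
two terms has minimal order, both do, and their leading coefficients
cancel. Proceeding along the line, we get $r_\ep(p)=a_2(u)/a_3(u)>0$
for all its edges. This proves the claim. The other two coordinate
lines are treated in the same way.

Let $S$ be the compact surface obtained from $\Sigma^+\cup\Sigma^0$ by
replacing each point over a coordinate line with the half-circle of
directions at that point. The functions $y_s/|y_s|$ extend continuously
to $S$, and hence so does $\sigma$. On real arcs $\sigma$ is integral
and therefore constant. At the point $p$ above, $y_2$ has a zero and
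$y_3$ a pole of order $m$. So along its half-circle, oriented as part
of $\partial S$, the point $\sigma$ moves monotonically on the side
$\sigma_1=0$ by the vector $m(e_3-e_2)$. For the line $x_s=0$ the side
is $\sigma_s=0$ and the vector is $m(e_{s+2}-e_{s+1})$. All these moves
go the same way around $\partial\Delta$.

Let $O$ be a component of $\Sigma(\R)$ that meets a coordinate line. It
gives a nonconstant monotone loop in $\partial\Delta$, which must go
around at least once. So $O$ meets each coordinate line at least $d$
times. Since $\deg C_0\le d$, we conclude that $P$ is irreducible, that
$C_0=C$, and that the loop goes around exactly once. In particular, $O$
carries all the boundary points, in three consecutive groups.

The map $\sigma$ is constant on the other components of $\partial S$.
Thus $\sigma(\partial S)$ winds once around each of the $g$ interior
lattice points of $\Delta$, and each of them is a value of $\sigma$ on
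$S$. It is taken either on a component of $\Sigma(\R)$ other than $O$,
or at a point of $\Sigma^+$. In the second case the $y_s$ are real at
that point, so the point and its conjugate have the same image in $C$.
If $k$ is the number of real components other than $O$, and $l$ is the
number of pairs of conjugate nonreal points with the same image, then
$$
k+l\ge g .
$$
On the other hand, let $h$ be the genus of $\Sigma$. By Section
\ref{sfacts} we have $k\le h$ and $l\le\sum\delta_q=g-h$, and
$l=\sum\delta_q$ only if every singular point is a node with conjugate
branches. Both inequalities must be equalities, so $C$ is a Harnack
curve with outer oval $O$.

Finally, $y_1$ is positive at $p_{1,0}$ and has no zero or pole on the
way from there to $o$. So $y_1(o)>0$. Likewise $y_3(o)>0$, and these
two inequalities are equivalent to \eqref{signs}.
\end{proof}

\subsection{Forms vanishing on a standard divisor}

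Here $C=\{P=0\}$ is an arbitrary Harnack curve of degree $d$, with
ordered boundary points and a standard divisor $D$. Zeros of forms are
counted with multiplicity on the normalization of $C$. For
$m\in\{0,\dots,d\}^3$ define a divisor of degree $|m|$ on the outer
oval by
$$
E(m)=\sum_{s=1}^3\ \sum_{i<m_s}p_{s,i}.
$$
Let $m$ be a vertex $u\in W$, a vertex $b\in B$, or a neighbor
$b=u+e_s$ of some $u\in W$. Denote by $L_m$ the space of real forms of
degree $n(m)$, modulo multiples of $P$, that vanish at the points of
$D$ and whose zeros include $E(m)$.

\begin{Lemma}\label{l3}
Each $L_b$ is a line, and the zeros of its generator outside the
compact ovals are exactly $E(b)$. Each $L_u$ is a plane, in which
$L_{u+e_1}$, $L_{u+e_2}$, $L_{u+e_3}$ are three distinct lines. A
nonzero element of any of these spaces has exactly two zeros on each
compact oval.
\end{Lemma}

\begin{proof}
For $n=d-2,d-1,d$, the forms of degree $n$ modulo $P$ make up a space
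of dimension $nd+1-g$. We impose $g+|m|$ real linear conditions, so by
\eqref{deg}
$$
\dim L_b\ge1,\qquad \dim L_u\ge2 .
$$

A nonzero $F\in L_m$ has $n(m)\,d$ zeros, since $C$ is irreducible. It
has an even number of them on each compact oval. For a smooth oval this
holds because $F/x_3^{n(m)}$ is a real function on a circle, and for a
node because the two branches are conjugate. As $F$ vanishes on $D$, it
has at least two zeros on each compact oval. Together with $E(m)$ this
accounts for $2g+|m|$ zeros. By \eqref{deg}, these are all the zeros if
$m$ is black. They are all but one if $m$ is white, and by parity the
last zero is not on a compact oval.

If $\dim L_b>1$, we could impose one more zero on the outer oval, which
is impossible. The line $L_{u+e_s}$ is cut out in $L_u$ by one linear
condition, so $\dim L_u=2$. The three lines are distinct because the
divisors $E(u+e_s)=E(u)+p_{s,u_s}$ are distinct.
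\end{proof}

The zeros of $x_s$ are $p_{s,0},\dots,p_{s,d-1}$, so
$L_b=x_sL_{b-de_s}$ when $b_s=d$. Hence, if we choose $F_b\in L_b$ for
$b\in B$ and extend by \eqref{bloch}, then $F_{u+e_s}\in L_{u+e_s}$ for
all $u\in W$. If all $F_b$ are nonzero, the lemma gives a relation
\begin{equation}\label{rel}
\sum_{s=1}^3 c_s(u)\,F_{u+e_s}\equiv0 \pmod P
\end{equation}
with nonzero real coefficients, unique up to a common factor.

\subsection{The divisor of the marked vertex}

\begin{Theorem}\label{t2}
For any positive weights, the points of $(v)$ are simple and form a
standard divisor. With $D=(v)$, the cofactor $Q_b$ generates $L_b$.
\end{Theorem}

\begin{proof}
Suppose that a compact oval $A$, possibly a node, contains no point of
$(v)$. Set $x_3=1$. Near $A$ the rows of $\bK$ other than $v$ are
independent. So for $q\in C$ near $A$ there is a unique row vector
$\phi$ with $\phi\,\bK(q)=0$ and $\phi(v)=1$. By Cramer's rule it is
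holomorphic in $q$ and real on $A$.

Extend $\phi$ by $\phi(u+de_s)=x_s^{-1}\phi(u)$. Its equations read
$\sum_s a_s(b-e_s)\phi(b-e_s)=0$, which is \eqref{K} with the colors
exchanged. Thus Lemma \ref{l2} applies to $\phi$ on the triangular
lattice of white vertices. It shows that the function
$$
f(q)=\phi(v+e_1-e_2)
$$
takes real values only at real points $q$. Let $q_0$ be a point where
$f|_A$ is maximal. On a branch of $C$ at $q_0$ the function $f$ is
nonconstant, hence open. So it takes real values greater than $f(q_0)$
arbitrarily close to $q_0$. The points where it does so are real and
therefore lie on $A$, a contradiction.

We can thus choose a standard divisor $D$ among the points of $(v)$.
Suppose that a point $p$ of the line $x_s=0$ occurs $k$ times in
$E(b)$. By Lemma \ref{l1}, $Q_b=\ell^kG+x_sH$ for some forms $G$, $H$
and a linear form $\ell$ vanishing at $p$. Also, $x_s$ vanishes on $C$
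to order at least $k$ at $p$. Hence $Q_b\in L_b$.

By \eqref{KQ}, the three terms $a_s(u)Q_{u+e_s}$ add up to zero in
$L_u$. They lie on distinct lines, so if one vanishes then all do. The
graph is connected and $Q\ne0$ by \eqref{KQ}, so no $Q_b$ vanishes.
Thus $Q_b$ generates $L_b$, and the $Q_{u+e_s}$ span $L_u$.

By Lemma \ref{l3}, $(v)$ lies on the compact ovals. Fix $u\in W$. If
the cofactors had two common zeros, distinct or not, on a smooth oval,
then some nonzero element of the plane $L_u$ would have three zeros
there. If their differentials at a node were all proportional, then
some nonzero element of $L_u$ would be singular at the node and would
have at least four zeros there. Lemma \ref{l3} excludes both cases. So
$(v)=D$, and its points are simple.
\end{proof}

\section{The inverse spectral problem}

\subsection{Injectivity of the spectral transform}

Gauge transformations rescale the rows and columns of $\bK$. They do
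not change $C$, the points $p_{s,i}$, or $(v)$. So Theorems \ref{t1}
and \ref{t2} define the \emph{spectral transform}
$$
\bigl\{\text{positive weights}\bigr\}\big/\text{gauge}
\quad\longrightarrow\quad
\left\{
\begin{gathered}
\text{normalized Harnack curve of degree $d$,}\\
\text{ordering of its boundary points,}\\
\text{standard divisor}
\end{gathered}
\right\}.
$$

\begin{Theorem}\label{t3}
Positive weights with the same spectral data are gauge equivalent.
\end{Theorem}

\begin{proof}
Let $a$ and $a'$ be such weights, with cofactors $Q$ and $Q'$. By
Theorem \ref{t2}, $Q'_b=\lambda_bQ_b$ for nonzero real numbers
$\lambda_b$, which depend only on $b$ modulo $d$. By \eqref{KQ} and the
uniqueness of \eqref{rel}, there are nonzero real numbers $\mu_u$ with
$$
a'_s(u)\,\lambda_{u+e_s}=\mu_u\,a_s(u).
$$
Taking absolute values gives the required gauge transformation.
\end{proof}

\subsection{Construction of the weights}\label{ssurj}

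\begin{Theorem}\label{t4}
Every normalized Harnack curve of degree $d$, with any ordering of its
boundary points and any standard divisor, comes from positive weights.
Hence the spectral transform is bijective.
\end{Theorem}

\begin{proof}
Let $C=\{P=0\}$ be the curve and $D$ the divisor, and fix coordinates
of $o$ with the signs \eqref{signs}. By Lemma \ref{l3}, a generator of
$L_b$ does not vanish at $o$. For $b\in B$ choose a generator $F_b$
such that
$$
(-1)^{b_2}F_b(o)>0 .
$$
By \eqref{signs}, this inequality survives the extension
\eqref{bloch}.

We claim that the coefficients of \eqref{rel} have the same sign. Fix
$u\in W$ and write $G_s=F_{u+e_s}$, $c_s=c_s(u)$, and $p_s=p_{s,u_s}$.
The points $o,p_1,p_2,p_3$ lie on the outer oval in this cyclic order,
and on this oval
$$
c_1\,\frac{G_1}{G_2}+c_2+c_3\,\frac{G_3}{G_2}=0 .
$$
Both ratios are negative at $o$. On the oval, the only zero of
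$G_s/G_2$, for $s=1,3$, is $p_s$, and the only pole is $p_2$. So at
$p_1$ the first ratio vanishes and the second is still negative, which
gives $c_2/c_3>0$. Going from $o$ to $p_3$ in the other direction gives
$c_2/c_1>0$. This proves the claim.

We may therefore scale the relations so that all $c_s(u)$ are positive,
and take these numbers as the weights. Let $\bK$ be their Kasteleyn
matrix, $P'$ its determinant, and $Q$ its vector of cofactors. The form
$(\bK F)(u)$ has degree $n(u)$ and is divisible by $P$. Since $n(v)=d$
and $n(u)<d$ for $u\ne v$, we have $\bK F=\lambda P\,\delta_v$ for a
constant $\lambda$. Multiplying by the adjugate of $\bK$ gives
$$
P'\,F_b=\lambda\,P\,Q_b,\qquad b\in B .
$$
By Lemma \ref{l1}, $P'$ is nonzero of degree $d$. The polynomial $P$ is
irreducible and does not divide $F_b$. So $P'$ is a constant multiple
of $P$, that is, $C$ is the spectral curve.

The same identity now shows that $Q_b$ is proportional to $F_b$. Hence
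$D$ is contained in $(v)$, and $D=(v)$ by Theorem \ref{t2}. By that
theorem and Lemma \ref{l3}, the zeros of $Q_b$ on the line $x_s=0$ are
the first $b_s$ points in the ordering defined by the weights. The
zeros of $F_b$ there are the first $b_s$ points in the given ordering.
As $b_s$ takes all values $0,\dots,d-1$, the two orderings agree.
\end{proof}

For example, when $d=3$ the divisor $D$ is a single point. The nine
curves $F_b=0$ are three lines, joining $D$ to $p_{1,0}$, $p_{2,0}$,
and $p_{3,0}$, and six conics, each passing through $D$ and four
boundary points. The construction is the same whether $D$ lies on an
oval of a smooth cubic or is the node of a rational one.

\end{document}
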